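\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\V}{{\mathfrak V}}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\UT}{UT}
\theoremstyle{plain}
\newtheorem{Lemma}{\sc Lemma}
\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Corollary}{\sc Corollary}
\newtheorem{Problem}{\sc Problem}
\theoremstyle{remark}
\newtheorem{Remark}{\sc Remark}
\newtheorem{Example}{\sc Example}

\begin{document}

\title{On subgroups of finitely generated solvable groups of given length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the notion of a Hall group to modules and use it to characterize, for every $l\ge1$, all subgroups of finitely generated solvable groups of length at most $l+1$. The criterion comes with a sharp bound on the number of generators of the ambient group. In particular, every finitely generated solvable group of length $l$ embeds in the derived subgroup of a $2$-generated solvable group of length $l+1$. This solves two problems of Mikaelian and Olshanskii, and lowers Roman'kov's bound of four generators to two. We also show that the classes of subgroups so obtained, unlike the class of Hall groups, are not Borel.
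\end{abstract}


\maketitle

{\small \parskip0mm \tableofcontents }

\section{Introduction}

\noindent
The starting point of this paper is a theorem of Mikaelian and Olshanskii~\cite{MO}, which builds on the work of P.~Hall~\cite{Hall54,Hall59}. A {\it Hall group} is a subgroup of a countable direct sum of copies of $\Z_n\oplus\Z[1/n]$ for some $n$ (see \cite[Remark~1]{MO}). By Theorem~1 of~\cite{MO}, the abelian subgroups of finitely generated metabelian (or abelian-by-polycyclic) groups are exactly the Hall groups, and each of them lies in the derived subgroup of a $2$-generated metabelian group. We remove from the metabelian statement both the commutativity of the subgroup and the restriction on the solvable length.

Let $Q$ be a finitely generated abelian group and $R=\Z Q$. We call an $R$-module $B$ a {\it Hall module} if

(1) $B$ is (finite or) countable, and

(2) there are finitely many rings $S_i=(R/I_i)[1/f_i]$, where $I_i$ is an ideal of $R$ and $f_i\in R$, such that every nonzero element of $B$ has a nonzero image under some $R$-homomorphism $B\to S_i$.

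\noindent
For $Q=1$ these are the Hall groups (see Lemma~\ref{sum}). A series of normal subgroups $N\le A\le H$ of a group $H$ is a {\it Hall series} if $Q=H/A$ is finitely generated abelian, $A/N$ is abelian, and $A/N$ is a Hall $\Z Q$-module under conjugation. No condition is imposed on $N$.

\begin{Theorem}\label{main}
Let $N\le A$ be normal subgroups of a countable group $H$. There is a finitely generated group $G\ge H$ with $H\cap G'=A$ and $H\cap G''=N$ if and only if $N\le A\le H$ is a Hall series. Moreover, if $H/A$ is generated by $r\ge0$ elements, then $G$ can be chosen $(r+2)$-generated and with $G''$ in the variety generated by $N$.
\end{Theorem}

Problem~1 of~\cite{MO} asks which countable groups of solvable length $l\ge2$ embed in finitely generated solvable groups of length $l+1$. (Length $l+2$ always suffices, by B.H.~Neumann and Hanna Neumann~\cite{NN}.) Theorem~\ref{main} gives the answer, with no assumption on the length of $H$.

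\begin{Corollary}\label{crit}
Let $H$ be a countable group and $l\ge1$. Then $H$ embeds in a finitely generated solvable group of length $\le l+1$ if and only if it has a Hall series $N\le A\le H$ with $N$ solvable of length $\le l-1$.
\end{Corollary}

For $l=1$ this describes all subgroups of finitely generated metabelian groups. A necessary condition for those was given by Olshanskii~\cite{O}: a finitely generated metabelian group with infinite abelianization $Q$ embeds in some Cartesian wreath product $(\Z_n\oplus\Z[1/n])\Wr Q$.

Taking $r=0$, we obtain the following statement. Its case $l=1$ is the embedding theorem of~\cite{MO}.

\begin{Corollary}\label{der}
For a countable group $H$ and $l\ge1$, these conditions are equivalent.

(1) $H\le G'$ for a finitely generated solvable group $G$ of length $\le l+1$;

(2) $H\le G'$ for a $2$-generated solvable group $G$ of length $\le l+1$;

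(3) $H$ is an extension of a solvable group of length $\le l-1$ by a Hall group.

\noindent
In particular, they hold if $H$ is solvable of length $l$ and $H/H'$ is a Hall group.
\end{Corollary}

Problem~2 of~\cite{MO} (Question~18.73 of~\cite{Kour}) asks whether a finitely generated solvable group of length $l$ embeds in a solvable group of length $l+1$ with two generators, or at least with a bounded number of them. Roman'kov~\cite{Rom} answered the second part. He proved that a countable group $H$ in a variety $\V$ embeds in a $4$-generated group $G$ with $G'\in\V$ if $H/H'$ is the direct product of a free abelian group and a finite group, and that two generators suffice if $H/H'$ is free abelian. He expected that the number $4$ could not be lowered. Corollary~\ref{der} answers the first part positively, and for a wider class of abelianizations. For finitely generated groups we also reach two generators in every variety.

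\begin{Theorem}\label{fg}
Every finitely generated group $H$ in a variety $\V$ embeds in the derived subgroup of a $2$-generated group $G$ with $G'\in\V$. If $H$ is finite (a finite $p$-group), then $G$ can be chosen finite (a finite $p$-group).
\end{Theorem}

The remaining two theorems show the limits of possible simplifications of Corollary~\ref{crit}. First, the bound $r+2$ is sharp. Thus for countable groups of length $l\ge2$, in contrast with abelian groups, no fixed number of generators is enough.

\begin{Theorem}\label{sharp}
For all $l\ge2$ and $r\ge1$ there is a countable solvable group $H$ of length $l$ that has a Hall series with $H/A\cong\Z^r$ and $N$ of length $\le l-1$, but embeds in no $(r+1)$-generated solvable group of length $\le l+1$.
\end{Theorem}

Second, an abelian group $H$ is a Hall group exactly when it is countable, some $n\ge1$ annihilates its torsion subgroup, and $H\otimes\Z[1/n]$ is free over $\Z[1/n]$. By Pontryagin's freeness criterion, this can be expressed using quantifiers over elements and integers only. Our condition (2) quantifies over homomorphisms, and some such feature is unavoidable. Let $F_\infty$ be the free group of countable rank. Call a class of countable groups {\it Borel} if the normal subgroups of $F_\infty$ with quotient in this class form a Borel subset of $\{0,1\}^{F_\infty}$. Every class defined by a sentence of the infinitary language $L_{\omega_1\omega}$ is Borel.

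\begin{Theorem}\label{borel}
The class of subgroups of finitely generated metabelian groups is not Borel. Neither is, for any $l\ge2$, the class of solvable groups of length $l$ that embed in finitely generated solvable groups of length $\le l+1$.
\end{Theorem}

\begin{Remark}\label{KK}
We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and denote by $S^{(\omega)}$ the direct sum of countably many copies of $S$. In the Cartesian wreath product $N\Wr E=N^E\rtimes E$ the action is $\varphi^e(u)=\varphi(ue^{-1})$. We put $\partial_e\varphi=[\varphi,e^{-1}]$, so that
$$
(\partial_e\varphi)(u)=\varphi(u)^{-1}\varphi(ue)\qquad(\varphi\in N^E,\ u,e\in E).
$$
By the Kaluzhnin--Krasner theorem~\cite{KK}, if $H\to E$ is a homomorphism with kernel $N$, then it lifts to an embedding $H\to N\Wr E$. (If it is not onto, one extends the functions by $1$ outside its image.)
\end{Remark}

\section{Necessity}

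In Sections 2--4, $Q$ is a finitely generated abelian group and $R=\Z Q$. The definition shows that a countable module is a Hall module whenever its elements are separated by homomorphisms into finitely many Hall modules.

We need two facts from commutative algebra. The first is generic freeness \cite[Theorem 24.1]{Mat}: if $\Delta$ is a Noetherian domain and $V$ is a finitely generated module over a finitely generated commutative $\Delta$-algebra, then $V[1/f]$ is free over $\Delta[1/f]$ for some nonzero $f\in\Delta$. The second is that the quotient of a Gorenstein local ring by a system of parameters is a self-injective Artinian ring \cite[\S18]{Mat}. It applies to all localizations $R_\p$ at prime ideals, since $R$ is the quotient of a Laurent polynomial ring over $\Z$ by a regular sequence $t_1^{n_1}-1,\dots,t_k^{n_k}-1$.

\begin{Lemma}\label{alg}
A finitely generated module $V$ over a finitely generated commutative $R$-algebra $\Lambda$ is a Hall $R$-module.
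\end{Lemma}

\begin{proof}
Clearly $V$ is countable. By primary decomposition we may assume that $V$ has exactly one associated prime in $\Lambda$. Let $\p$ be its preimage in $R$. Then $\p^eV=0$ for some $e\ge1$, and the elements of $R\setminus\p$ act injectively on $V$.

Let $J$ be the ideal of $R_\p$ generated by a system of parameters lying in $\p^eR_\p$, and let $I$ be its preimage in $R$. Then $I$ is $\p$-primary, and $IV=0$ since $V\le V_\p$. Put $\bar R=R/I$ and $\Delta=R/\p$. The module $\bar R$ contains a copy of $\Delta$. As $\bar R_\p=R_\p/J$ is self-injective, the finitely generated module $\Ext^1_{\bar R}(\Delta,\bar R)$ vanishes after localization at $\p$. Hence there is $f\in R\setminus\p$ annihilating it. Put $S=\bar R[1/f]$ and $V_i=\p^iV[1/f]$. By generic freeness for the $\Delta$-algebra $\Lambda/\p\Lambda$, we may also assume that all $V_i/V_{i+1}$ are free over $\Delta[1/f]$. Since $\Ext^1_S(\Delta[1/f],S)=0$, we obtain
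\begin{equation}\label{ext}
\Ext^1_S(V_i/V_{i+1},S)=0\qquad(0\le i<e).
\end{equation}

A nonzero $v\in V\le V_0$ lies in $V_i\setminus V_{i+1}$ for some $i$. A coordinate function on $V_i/V_{i+1}$ gives a homomorphism $V_i\to\Delta[1/f]\hookrightarrow S$ that does not vanish at $v$. By (\ref{ext}) it extends successively to $V_{i-1},\dots,V_0$.
\end{proof}

\begin{Lemma}\label{nec}
If $H$ is a subgroup of a finitely generated group $G$, then $H\cap G''\le H\cap G'\le H$ is a Hall series.
\end{Lemma}

\begin{proof}
The group $Q=H/(H\cap G')$ embeds in $G/G'$, so it is finitely generated abelian. The ring $\Z[G/G']$ is a finitely generated $\Z Q$-algebra, and $G'/G''$ is generated over it by the commutators of the generators of $G$. By Lemma~\ref{alg}, $G'/G''$ and its submodule $(H\cap G')/(H\cap G'')$ are Hall $\Z Q$-modules.
\end{proof}

\section{The embedding of Hall modules}

The first lemma is a version of a familiar property of direct products over Noetherian rings, which for $\Z$ goes back to Specker~\cite{Sp}.

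\begin{Lemma}\label{sum}
A Hall module $B$ embeds in $S_1^{(\omega)}\oplus\dots\oplus S_s^{(\omega)}$, where $S_1,\dots,S_s$ are the rings from the definition.
\end{Lemma}

\begin{proof}
It suffices to show, for $S=S_i$, that a countable $R$-submodule $\{b_1,b_2,\dots\}$ of a Cartesian power $S^X$ embeds in $S^{(\omega)}$. Let $z\in S^X$. Since $S$ is Noetherian, there are a finite set $Y\subset X$ and $c_{xy}\in S$ such that $z(x)=\sum_{y\in Y}c_{xy}z(y)$ for all $x\in X$. The endomorphism $\pi$ of $S^X$ given by $(\pi v)(x)=\sum_{y\in Y}c_{xy}v(y)$ fixes $z$ and kills every $v$ vanishing on $Y$.

Put $\theta_0=\mathrm{id}$. Inductively, choose $Y_n$ and $\pi_n$ as above for $z=\theta_{n-1}b_n$, and put $\theta_n=(1-\pi_n)\theta_{n-1}$. Then $\theta_nb_k=0$ for $n\ge k$. Hence $b\mapsto((\theta_{n-1}b)|_{Y_n})_{n\ge1}$ maps our submodule into $\bigoplus_nS^{Y_n}$. If $b_k$ is in the kernel, then $\theta_nb_k=b_k$ for all $n$, and so $b_k=0$.
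\end{proof}

\begin{Lemma}\label{split}
Let $B$ be an abelian normal subgroup of a group $H$ with $H/B=Q$, and suppose that $B$ is a Hall module. Then the map $H\to Q$ lifts to an embedding $H\to U\rtimes Q$ for some Hall module $U$.
\end{Lemma}

\begin{proof}
Embed $H$ in $B^Q\rtimes Q$ by Remark~\ref{KK}. Then $B$ becomes a submodule of $B^Q$. Let $u_1q_1,\dots,u_rq_r$ generate $H$ modulo $B$, where $u_i\in B^Q$ and $q_i\in Q$. Let $U_0$ be the submodule generated by the $u_i$, and $U=B+U_0$. Then $H\le U\rtimes Q$.

By Lemma~\ref{sum}, $B$ lies in a direct sum of copies of the $S_i$. Consider the coordinate maps $\lambda\colon B\to S_i$. Since $B\cap U_0$ is finitely generated, all but finitely many of them vanish on it, and therefore extend to $U$. For each of the remaining ones, form
$$
Y=(S_i\oplus U)/\{(\lambda(b),-b): b\in B\}.
$$
This module contains $S_i$ with finitely generated quotient $U/B$. So $Y[1/f_i]$ contains $S_i$ and is finitely generated over $R[1/f_i]$. It is a Hall module by Lemma~\ref{alg}, and the natural map $U\to Y[1/f_i]$ extends $\lambda$. Finally, $U/B$ is a Hall module by the same lemma. Thus the elements of $U$ are separated by homomorphisms into finitely many Hall modules.
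\end{proof}

Let $T=Q\times\langle a\rangle\times\langle b\rangle$, where $a$ and $b$ have infinite order. Given rings $S_i=(R/I_i)[1/f_i]$, $0\le i\le s$, we make $V_i=S_i[x^{\pm1}]$ a $\Z T$-module by letting
\begin{equation}\label{act}
a \text{ act as } x,\qquad b \text{ act as } f_ix^i.
\end{equation}
As an $R$-module, $V_i\cong S_i^{(\omega)}$. The use of a shift and a multiplication comes from \cite[Lemma~2]{MO}. The factors $x^i$ serve to tell the summands apart.

\begin{Lemma}\label{cyc}
There is a cyclic $\Z T$-module $C$ such that $C(a-1)$ has a submodule isomorphic to $V_0\oplus\dots\oplus V_s$.
\end{Lemma}

\begin{proof}
Each $V_i$ is generated by $1$, because $a^ib^{-1}$ acts as $1/f_i$. Let $C\le\bigoplus V_i$ be generated by $(1,\dots,1)$, and put
$$
\rho_j=(a-1)\prod_{i\ne j}(b-f_ia^i).
$$
This element annihilates $V_i$ for $i\ne j$. On $V_j$ its factors act as $x-1$ and $f_jx^j-f_ix^i$. In each of these polynomials the highest or the lowest coefficient is a unit of $S_j$, so $\rho_j$ acts injectively on $V_j$. Thus $C(a-1)$ contains $\bigoplus_jV_j\rho_j\cong\bigoplus_jV_j$.
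\end{proof}

\section{Embeddings of groups with a Hall series}

The next lemma removes superfluous generators without adding a step to the derived series. It uses the standard way of extracting a root in a wreath product (cf.~\cite{Bau}).

\begin{Lemma}\label{red}
Let $P=L\rtimes T$, where $T=Q\times\langle a\rangle\times\langle b\rangle$, the group $Q$ is $r$-generated, and $a,b$ have arbitrary orders. Suppose that $P$ is generated by $T$ and $g_1,\dots,g_n\in L$, and that $g_2,\dots,g_n$ commute with $a$. Let $D$ be the normal closure in $P$ of all $[g,a]$, $g\in P$. Then for every $m>n$ there is an $(r+2)$-generated subgroup $G\le P\Wr\Z_m$ with $G'\le L^m$ such that
$$
\iota(dq)=(dq,q,\dots,q)\qquad(d\in D,\ q\in Q)
$$
embeds $DQ$ in $G$, and $\iota(D)\le G'$.
\end{Lemma}

\begin{proof}
Note that $D\le L$, so $\iota$ is a well-defined monomorphism into $P^m$. Also, $D$ is the normal closure of $[g_1,a]$, since $a$ commutes with all the other generators of $P$.

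Let $\sigma$ generate $\Z_m$, and let $G$ be generated by the diagonal copy of $Q$ and
$$
\alpha=(a,1,\dots,1)\sigma,\qquad \beta=(bg_1,\dots,bg_n,b,\dots,b).
$$
In the quotient $T\Wr\Z_m$ by $L^m$, the images of $Q$ and $\beta$ are diagonal, and hence central. So the image of $G$ is abelian, that is, $G'\le L^m$.

The subgroup $G_0=G\cap P^m$ contains $\alpha^m=(a,\dots,a)$, the diagonal $Q$, and all $\beta^{\alpha^k}$. Its projection to the first factor therefore contains $a$, $Q$, and a conjugate of each coordinate of $\beta$ by a power of $a$. Since $m>n$, this projection is the whole of $P$. Now
$$
[\beta,\alpha^m]=([g_1,a],1,\dots,1).
$$
The $G_0$-conjugates of this commutator generate $D\times1\times\dots\times1=\iota(D)$. Hence $\iota(D)\le G'$ and $\iota(DQ)\le G$.
\end{proof}

We now encode countably many functions in a single one, from which they are recovered by commutators, as in~\cite{NN}. Two additional requirements have to be met: this function must commute with $a$, and the recovery must respect a given action.

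\begin{Lemma}\label{emb}
Let $U=\bigoplus_{i=1}^sS_i^{(\omega)}$ with $S_i=(R/I_i)[1/f_i]$, and let $M=U\rtimes Q$. Let $N$ be any group and $K$ a countable $M$-invariant subgroup of $N^M$. Then $KM\le N\Wr M$ embeds in an $(r+2)$-generated group $G$, where $r$ is the number of generators of $Q$, in such a way that $KM\cap G'=KU$, $KM\cap G''=K$, and $G''$ is a subgroup of a Cartesian power of $N$.
\end{Lemma}

\begin{proof}
Put $S_0=\Z$ with the trivial action of $Q$, and $f_0=1$. Define $V_0,\dots,V_s$ by (\ref{act}), and identify $U$ with $V_1\oplus\dots\oplus V_s$. Note that $Q$ and $b$ act trivially on $V_0=\Z[x^{\pm1}]$. By Lemma~\ref{cyc} we may assume that $U\oplus V_0\le C(a-1)$ for a $\Z T$-module $C$ with one generator $c$. Let $W=\Z[y^{\pm1}]$, where $b$ acts as $y$, while $Q$ and $a$ act trivially. Denote by $v\in V_0$ and $w\in W$ the constant polynomials $1$. Put
$$
E=(C\oplus W)\rtimes T,\qquad E_0=(U\oplus V_0\oplus W)\rtimes T\le E.
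$$
The subgroups $M$, $V_0$, $W$ generate their direct product, and every $e\in E_0$ has a unique form
$$
e=\mu\,\xi\,\eta\,a^ib^j\qquad(\mu\in M,\ \xi\in V_0,\ \eta\in W,\ i,j\in\Z).
$$
Right multiplication by $v$ replaces $\xi$ by $\xi+x^{-i}$, and right multiplication by $w$ replaces $\eta$ by $\eta+y^{-j}$. In both cases the other components are unchanged.

Write $K=\{\kappa_j: j\in\Z\}$, and let $\xi_0,\eta_0$ denote the constant terms of $\xi,\eta$. Define $\varphi\in N^E$ to be $1$ outside $E_0$, and
$$
\varphi(\mu\,\xi\,\eta\,a^ib^j)=\kappa_j(\mu)^{\binom{\xi_0}{2}\eta_0}.
$$
This value does not depend on $i$, so $\varphi$ commutes with $a$. Thus Lemma~\ref{red} applies to
$$
P=\langle T,c,w,\varphi\rangle\le N\Wr E,\qquad L=P\cap N^E(C\oplus W),
$$
with $(g_1,g_2,g_3)=(c,w,\varphi)$ and $m=4$. The subgroup $D$ contains $C(a-1)$, hence it contains $U$ and $v$.

Fix $k\in\Z$, and let $\varphi_k=\varphi^{b^{-k}}$, so that $\varphi_k(e)=\varphi(eb^k)$. At $e=\mu\,\xi\,\eta\,a^ib^j$ we have
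\begin{align*}
(\partial_w\varphi_k)(e)&=\kappa_k(\mu)^{\binom{\xi_0}{2}} &&\text{if } j=0,\\
(\partial_v\partial_w\varphi_k)(e)&=\kappa_k(\mu)^{\xi_0} &&\text{if } i=j=0,\\
(\partial_v\partial_v\partial_w\varphi_k)(e)&=\kappa_k(\mu) &&\text{if } i=j=0,
\end{align*}
and each of these functions equals $1$ at all other points of $E$. Since $v$ lies in the normal subgroup $D$ of $P$, the second function belongs to $D$, and the third to $D'$.

The third function is obtained by pulling $\kappa_k$ back along the projection $M\times V_0\times W\to M$ and extending it by $1$. This operation is an $M$-equivariant monomorphism $N^M\to N^E$. Identifying $K$ with its image, we get $K\le D'$ and $KM=KUQ\le DQ$.

Lemma~\ref{red} now gives an $(r+2)$-generated group $G$ and an embedding $\iota\colon KM\to G$ with $\iota(KU)\le G'$ and $\iota(K)\le G''$. We also have $G'\le L^4$, whence $G''\le(L')^4\le(N^E)^4$. The first coordinate of $\iota(g)$ is $g$. So $\iota(g)\in G'$ implies $g\in KM\cap L=KU$, and $\iota(g)\in G''$ implies $g\in KM\cap N^E=K$.
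\end{proof}

{\bf Proof of Theorem \ref{main}.} Necessity is Lemma~\ref{nec}. Conversely, let $N\le A\le H$ be a Hall series and $Q=H/A$. By Lemmas \ref{split} and~\ref{sum}, the map $H/N\to Q$ lifts to an embedding of $H/N$ in a group $M=U\rtimes Q$ as in Lemma~\ref{emb}. By Remark~\ref{KK}, $H$ embeds in $N\Wr M$. Let $K$ be generated by the $M$-conjugates of the $N^M$-components of the elements of $H$. Then $K$ is countable, $H\le KM$, $H\cap KU=A$ and $H\cap K=N$. It remains to apply Lemma~\ref{emb}. $\Box$

\medskip

Corollaries \ref{crit} and~\ref{der} follow, because $G$ has length $\le l+1$ exactly when $G''$ has length $\le l-1$.

\section{Embeddings of finitely generated groups}

We separate the generators of $H$ by mixed differences in two variables, an idea of Roman'kov \cite[Lemma~9]{Rom}. We place the generators on different cosets of a sublattice of $\Z^2$, and then use Lemma~\ref{red}.

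\medskip

{\bf Proof of Theorem \ref{fg}.} Let $H=\langle h_1,\dots,h_n\rangle$, let $T=\langle a\rangle\times\langle b\rangle\cong\Z^2$, and let $T_0=\langle a,b^n\rangle$. Define $g\in H^T$ by
$$
g(a^ib^{nj+k})=h_k^{\binom{i}{k}\binom{j}{n-k}}\qquad(i,j\in\Z,\ 1\le k\le n).
$$
Apply Lemma~\ref{red} to $P=\langle T,g\rangle\le H\Wr T$ and $L=P\cap H^T$, with $Q=1$, the single extra generator $g$, and any $m\ge2$. We obtain a $2$-generated group $G$ such that $G'\le L^m\in\V$ and $D$ embeds in $G'$.

The operators $\partial_a$ and $\partial_{b^n}$ act on each coset $T_0b^k$ separately, taking differences of the exponent in $i$ and in $j$, respectively. Taking $k$ differences in $i$ and $n-k$ in $j$ turns $\binom{i}{k'}\binom{j}{n-k'}$ into $1$ if $k'=k$, and into $0$ otherwise. Therefore the function $\partial_a^{\,k}\partial_{b^n}^{\,n-k}g$ equals $h_k$ on $T_0b^k$ and $1$ elsewhere. It lies in $D$, since $k\ge1$. Its conjugate by $b^{-k}$ equals $h_k$ on $T_0$ and $1$ elsewhere. These $n$ conjugates generate a copy of $H$ in $D$.

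Let $H$ be finite of exponent $e$. For $0\le k\le n$, the integer $\binom{i+t}{k}-\binom{i}{k}$ is an integer multiple of $t/k!$, so it is divisible by $e$ when $t=e\cdot n!$. The same construction then works with $T=\Z_t\times\Z_{nt}$, and $G$ is finite. If $H$ is a $p$-group, repeat some generators to make $n$ a power of $p$, take for $t$ a sufficiently large power of $p$, and take $m=p$. Then $G\le(H\Wr T)\Wr\Z_p$ is a finite $p$-group. $\Box$

\section{The number of generators}

We first show how to carry examples from metabelian groups to any length. The construction develops the unitriangular Example~2 of~\cite{MO}.

Let $Q$ be a finitely generated abelian group acting faithfully on a nonzero countable torsion free abelian group $B$. Let $l\ge2$ and $n=2^{l-1}$. Let $X$ be the group of columns of height $n$ whose first $n-1$ entries lie in $B\otimes\Q$ and whose last entry lies in $B$. The upper unitriangular group $\Gamma=\UT_n(\Q)$ acts on $X$ and commutes with $Q$. Denote by $X_k$ the subgroup of columns whose entries below the $k$-th are zero, with $X_k=0$ for $k\le0$. Put
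$$
H_l(B)=X\rtimes(\Gamma\times Q),\qquad N=X_{n-1}\Gamma,\qquad A=X\Gamma.
$$
The subgroups $N$ and $A$ are normal, $H_l(B)/N\cong B\rtimes Q$, and $A/N\cong B$.

\begin{Lemma}\label{tri}
The group $H=H_l(B)$ is solvable of length $l$, and $N$ has length $\le l-1$. If $H$ is a subgroup of a finitely generated solvable group $G$ of length $\le l+1$, then $H\cap G''=N$, and so $B\rtimes Q$ embeds in $G/G''$.
\end{Lemma}

\begin{proof}
The derived subgroup of $X_k\Gamma^{(i)}$ lies in $X_{k-2^i}\Gamma^{(i+1)}$, and $H'\le X_n\Gamma'$. By induction,
$$
N^{(i)}\le X_{n-2^i}\Gamma^{(i)}\quad(i\ge0),\qquad H^{(i)}\le X_{n+2-2^i}\Gamma^{(i)}\quad(i\ge1).
$$
As $\Gamma^{(l-1)}=1$, we get $N^{(l-1)}=1$ and $H^{(l)}=1$. On the other hand, a subgroup of $A$ properly containing $N$ contains $(\Z z)^n\rtimes\UT_n(\Z)\cong\UT_{n+1}(\Z)$ for some nonzero $z\in B$. Hence every such subgroup has length $l$, and so does $H$.

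The group $N$ is generated by divisible abelian subgroups, while $G/G''$ is residually finite~\cite{Hall59}. Therefore $N\le G''$. Since $G''$ has length $\le l-1$, the normal subgroup $(H\cap G'')/N$ of $B\rtimes Q$ meets $B$ trivially, and so centralizes it. But $B$ is its own centralizer, whence $H\cap G''=N$.
\end{proof}

\begin{Lemma}\label{rank}
Let $Q=\Z^r$ with $r\ge1$, let $R=\Z Q$, and let $B=R[1/2]^{(\omega)}$. Then $B\rtimes Q$ is not a subgroup of an $(r+1)$-generated metabelian group $M$.
\end{Lemma}

\begin{proof}
Suppose that it is, and take $1\ne q\in Q$. The submodule $B_1=B(q-1)\cong B$ lies in the abelian group $M'$. Since $Q$ acts faithfully on $B_1$, it embeds in $M/M'$. So $M/M'$ has a free abelian subgroup $Q_1$ of finite index, equal to $Q$ or to $Q\times\langle t\rangle$. Then $M'$ is a finitely generated module over the Noetherian ring $\Z Q_1$, and so is its submodule $V$ generated by $B_1$.

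We have $2V=V$. By Nakayama's lemma, $V$ is annihilated by an element $1-2\lambda\ne0$ of $\Z Q_1$. As $\Z Q_1$ is $R$ or $R[t^{\pm1}]$, the module $V$ becomes finite-dimensional after tensoring with the field of fractions of $R$. This is impossible, because $B_1\le V$ has infinite rank over $R$.
\end{proof}

{\bf Proof of Theorem \ref{sharp}.} Take $H=H_l(B)$ for the Hall module $B$ of Lemma~\ref{rank}. Then $N\le A\le H$ is a Hall series, and Lemmas \ref{tri} and~\ref{rank} give the rest. $\Box$

\section{Non-Borel classes of subgroups}

Here $Q=\langle t\rangle$ is infinite cyclic and $R=\Z[t^{\pm1}]$. A {\it tree} is a nonempty set of finite sequences of positive integers that is closed under taking initial segments. The trees having an infinite branch form a complete analytic, hence non-Borel, subset of the space of trees \cite[Theorem 27.1]{Kec}. We attach an $R$-module $B_\tau$ to each tree $\tau$.

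Let $\tau^*$ consist of all sequences $\nu=((i_1,j_1),\dots,(i_n,j_n))$, $n\ge0$, with $(i_1,\dots,i_n)\in\tau$ and $j_k\ge i_k$ for all $k$. Write $\nu(i,j)$ for $\nu$ extended by the pair $(i,j)$. Let $F$ be the free $R$-module on the symbols $e_{p,\nu}$ and $u_{p,\nu}$, where $p$ is a prime and $\nu\in\tau^*$, with all $e_{p,\varnothing}$ identified to one symbol $e$. For $j\ge1$, let $\sigma_{p,\nu,j}$ be the finite sum of the $e_{p,\nu(i,j)}$ over all $i$ with $\nu(i,j)\in\tau^*$.

For each $p$, fix pairwise distinct maximal ideals $\mathfrak m_{p,j}$, $\mathfrak n_{p,j}$ $(j\ge1)$ of $R$ containing $p$. Consider the following pairs, each consisting of an element of $F$ and an ideal:
\begin{equation}\label{pairs}
(u_{p,\nu}-\sigma_{p,\nu,j},\ \mathfrak m_{p,j}),\qquad
(u_{p,\nu}-e_{p,\nu}-\sigma_{p,\nu,j},\ \mathfrak n_{p,j}).
\end{equation}
Write each of these ideals as $pR+gR$, with $g$ irreducible modulo $p$. To obtain $B_\tau$, adjoin to $F$, for each pair $(z,pR+gR)$ in (\ref{pairs}), two new generators $z',z''$ and the relation $z=pz'+gz''$.

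The module $F$ embeds in $B_\tau$, and $B_\tau/F$ is a direct sum of modules $R^2/R(p,g)\cong pR+gR$. In particular, $B_\tau$ is torsion free over $R$. A homomorphism $\lambda\colon F\to R$ extends to $B_\tau$ if and only if $\lambda(z)\in\mathfrak m$ for every pair $(z,\mathfrak m)$ in (\ref{pairs}).

\begin{Lemma}\label{tree}
$B_\tau$ is a Hall module if and only if $\tau$ has an infinite branch.
\end{Lemma}

\begin{proof}
Let $(i_1,i_2,\dots)$ be an infinite branch. We show that the homomorphisms $B_\tau\to R$ separate elements. For elements outside $F$, use the description of $B_\tau/F$. If a basis symbol other than $e$ has first index $p$, then $p$ times the corresponding coordinate function of $F$ extends to $B_\tau$. So it remains to find an extendable $\lambda\colon F\to R$ with $\lambda(e)=1$.

Put $\lambda(e_{p,\nu})=\lambda(u_{p,\nu})=0$ unless the first components of $\nu$ follow the branch. All conditions (\ref{pairs}) for such $\nu$ then hold. Suppose that $\nu$ follows the branch, has length $n$, and that $\lambda(e_{p,\nu})$ is already defined. For $j<i_{n+1}$ we have $\lambda(\sigma_{p,\nu,j})=0$. By the Chinese remainder theorem, choose $\lambda(u_{p,\nu})$ to satisfy the finitely many conditions with these $j$. For each $j\ge i_{n+1}$ we have $\lambda(\sigma_{p,\nu,j})=\lambda(e_{p,\nu(i_{n+1},j)})$. By the same theorem, choose this value to satisfy the two conditions with this $j$. This defines $\lambda$ by induction on $n$.

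Conversely, let $B_\tau$ be a Hall module, with rings $(R/I_i)[1/f_i]$. Take $\rho\ne0$ lying in all the nonzero ideals $I_i$. The element $\rho e\ne0$ can have a nonzero image only in a ring with $I_i=0$. So there are $f\ne0$ and $\lambda\colon B_\tau\to R[1/f]$ with $\lambda(e)\ne0$. Choose a prime $p$ dividing neither $f$ nor a numerator of $\lambda(e)$. Reduction modulo $p$ gives $\bar\lambda\colon B_\tau\to\mathbb F_p[t^{\pm1}][1/f]$ with $\bar\lambda(e)\ne0$.

In this principal ideal domain, all but finitely many of the $\mathfrak m_{p,j}$ generate distinct maximal ideals, so these have zero intersection. The same holds for the $\mathfrak n_{p,j}$. Hence, if $\bar\lambda(\sigma_{p,\nu,j})=0$ for all $j$, then
$$
\bar\lambda(u_{p,\nu})=0=\bar\lambda(u_{p,\nu}-e_{p,\nu}).
$$
Thus $\bar\lambda(e_{p,\nu})\ne0$ implies $\bar\lambda(e_{p,\nu(i,j)})\ne0$ for some $\nu(i,j)\in\tau^*$. Starting from $\nu=\varnothing$, we obtain an infinite branch of $\tau^*$, and hence of $\tau$.
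\end{proof}

{\bf Proof of Theorem \ref{borel}.} If $B_\tau$ is a Hall module, then by Corollary~\ref{crit} the groups $B_\tau\rtimes Q$ and $H_l(B_\tau)$ embed in finitely generated solvable groups of length $\le2$ and $\le l+1$, respectively. Conversely, suppose that one of these embeddings exists. By Lemma~\ref{tri}, $B_\tau\rtimes Q$ lies in a finitely generated metabelian group $M$. Then $B_\tau\cong B_\tau(t-1)\le M'$ is a Hall module by Lemma~\ref{alg}. So, by Lemma~\ref{tree}, each of the two groups belongs to the class in question exactly when $\tau$ has an infinite branch.

It remains to present these groups as quotients of $F_\infty$ in a Borel way. Use the module generators that occur for the tree of all sequences, and set equal to zero those that do not occur for $\tau$. Together with $t$, they generate $B_\tau\rtimes Q$. For $H_l(B_\tau)$, take the elements of $\Gamma\times Q$ and the columns with a single entry, which is a module generator or, in the first $n-1$ rows, a rational multiple of one.

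A word is trivial exactly when its image in $Q$ (or $\Gamma\times Q$) is trivial and finitely many $R$-linear combinations of module generators, determined by the word, vanish in $B_\tau$. Such vanishing follows from finitely many relations, each of which depends on whether finitely many sequences belong to $\tau$. Hence the set of trees for which a given word is trivial is open, and the kernel in $F_\infty$ is a Borel function of $\tau$. If either class were Borel, the set of trees with an infinite branch would be Borel too. $\Box$

\section{Further discussion}

Despite Theorem~\ref{borel}, for some natural classes of groups the modules can be eliminated from the criterion.

\begin{Example}
Suppose that $R=\Z Q$ acts on $B$ through a quotient $\bar R$ whose additive group is finitely generated. Then $B$ is a Hall module if and only if it is a Hall group. Indeed, every ring $(R/I)[1/f]$ is a Hall group by Lemma~\ref{alg} applied over $\Z$, which gives one implication. For the other, let $S$ be $\Z_n$ or $\Z[1/n]$. An additive map $B\to S$ factors through an $R$-homomorphism $B\to\Hom_\Z(\bar R,S)$. The latter module is finitely generated over $R\otimes S$, so Lemma~\ref{alg} applies again.

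This covers $B=A/N$ whenever $H$ is nilpotent or periodic. Thus a countable nilpotent or periodic group $H$ embeds in a finitely generated solvable group of length $\le l+1$ if and only if it has normal subgroups $N\le A$ such that $N$ has length $\le l-1$, $A/N$ is a Hall group, and $H/A$ is finitely generated abelian.
\end{Example}

Let $H$ satisfy the condition of Corollary~\ref{crit}, and let $r$ be the least number of generators of $H/A$ over all Hall series allowed there. By Lemma~\ref{nec} and Theorem~\ref{main}, the least number of generators of a solvable group of length $\le l+1$ containing $H$ is $r$, $r+1$ or $r+2$.

\begin{Problem}
Determine, in terms of $H$, which of these three values occurs.
\end{Problem}

Theorem~1 of~\cite{MO} also covers abelian-by-polycyclic ambient groups. We have not extended that part to non-abelian subgroups, since Lemma~\ref{alg} depends on commutativity.

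\begin{Problem}
Describe all subgroups of finitely generated abelian-by-polycyclic groups.
\end{Problem}

\end{document}
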